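# Polynomial covers of prime degree and the discs spanned by their fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a complete field of unequal characteristics $(0,p)$, Zapponi determined the minimal semi-stable model of a polynomial cover of degree $p$ whose branch locus has simple reduction. We give a short proof of his classification, based on a formula for the radius of the smallest disc containing a fiber. The argument applies to every branch locus.

## §0 Introduction

A cover of curves over a $p$-adic field has, after a finite extension, a minimal semi-stable model separating its ramified fibers. One would like to read this model off the ramification data and the mutual distances of the branch points. When the degree is $p$, the difficulty is that the model has components which are not visible in the branch locus.

Raynaud [Ra] and Wewers [W] studied such components for three point covers. Zapponi [Z] treated polynomials of degree $p$ whose finite branch points coalesce at most in pairs. He found four reduction types: one for an isolated branch point, and three for a pair, according to its distance ([Z, Theorems 6.1, 7.1, 7.3 and 7.5]). His proof, the only one we know of, builds a first model by a Newton polygon argument and then blows it up case by case, expanding the derivative again at each step. General covers of degree $p$ have since been studied through the different function on Berkovich curves by Cohen, Temkin and Trushin [CTT], Brezner and Temkin [BT], and Ossen [O]. We do not use that theory.

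In this paper the model is written down in one step. Let $S$ be the set of finite branch points of the polynomial $\beta$, and let $n_\mu$ be the number of points above $\mu\in S$. We show that the smallest disc containing $\beta^{-1}(\lambda)$ maps onto the disc $v(T-\lambda)\ge t$, where
$$\sum_{\mu\in S\setminus\{\lambda\}}(p-n_\mu)\max\bigl(0,\,t-v(\lambda-\mu)\bigr)=p$$
(Proposition 3.2). We then show that these discs, for $\lambda\in S$, are the only ones to be added to the tree of the branch locus (Proposition 4.1). Each proof takes a few lines, and neither depends on the configuration of $S$. The resulting Theorem 4.2 therefore needs no hypothesis of simple reduction. Zapponi's four types appear in §§5–6, on solving the equation.

Two ingredients are adapted from [Z]: comparing the valuation of a critical point with that of its image, and counting the zeros of a reduced derivative. What removes the case analysis is to apply the first, as an equality, on the disc spanned by a *single* fiber. The valuation of the derivative that we compute is an instance of the different of [CTT], and the equation may be viewed as an integrated form of their balancing condition. Describing models by discs is classical, and is also the basis of the cluster pictures of [DDMM]. This dictionary, stated as (M1)–(M4) below, is all that we quote. It holds in any degree and residue characteristic. No result of [Z] is used.

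## §1 Notation and standard facts

Let $K$ be a complete discretely valued field of characteristics $(0,p)$, with valuation ring $R$ and $v(p)=1$. Let $O$ be the valuation ring of $\overline K$ and $k$ its residue field. As in [Z], we replace $K$ by a finite extension whenever needed. Special fibers are taken over $k$.

Suppose that $f\in O[X]$ has reduction $\bar f\neq0$. By Gauss's lemma, $f$ is a unit times $\prod_{x\in O}(X-x)\prod_{x\notin O}(1-X/x)$, where $x$ runs over its roots with multiplicity. Hence:

- **(G1)** The roots of $\bar f$ are the reductions of the roots of $f$ in $O$, with multiplicities.
- **(G2)** The leading coefficient $c$ of $f$ satisfies $v(c)+\sum_x\min(0,v(x))=0$.

A *disc* is a set $U=a+\pi O$ with $a\in\overline K$ and $\pi\in\overline K^*$. Its *depth* is $\delta(U)=v(\pi)$, and we also write $U=\Delta(a,v(\pi))$. The coordinate $(X-a)/\pi$ gives a reduction map $U\to k$. We say that $U$ *splits* a finite set $Z$ if two points of $Z\cap U$ have different reductions. Equivalently, $U$ is the smallest disc containing some two points of $Z$.

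A semi-stable model of $\mathbf P^1$ *separates* a set of points if they specialize to distinct smooth points. A node with local equation $xy=z$ has *thickness* $v(z)$. The following facts are standard; see [BPR, §4] and [FY, §4].

- **(M1)** The components of the special fiber of a semi-stable model are indexed by a finite set of discs. The component of $U$ is the line $k\cup\{\infty\}$ to which $U$ reduces. Domination of models corresponds to inclusion of these sets, and $\mathbf P^1_R$ corresponds to $\{O\}$.

- **(M2)** Let $Z\subset O$ be finite and non-empty. Let $\mathcal T$ be a finite set of subdiscs of $O$, all meeting $Z$, which contains $O$ and every disc splitting $Z$. Then $\mathcal T$ indexes a semi-stable model $M(\mathcal T)$ separating $Z\cup\{\infty\}$. It has one node for each $U\in\mathcal T\setminus\{O\}$. If $U^+$ is the next larger member of $\mathcal T$, this node joins the point $\infty$ on the component of $U$ to the reduction of $U$ on the component of $U^+$, and has thickness $\delta(U)-\delta(U^+)$. A point of $Z$ specializes to its reduction in the smallest member of $\mathcal T$ containing it, and $\infty$ specializes on the component of $O$.

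- **(M3)** Conversely, if a semi-stable model separates $Z\cup\{\infty\}$, or if it separates $Z$ and dominates $\mathbf P^1_R$, then every disc splitting $Z$ is one of its discs.

## §2 Polynomial covers. Images of discs

Let $\beta:\mathbf P^1\to\mathbf P^1$ be a cover of degree $p$ with at least three branch points, totally ramified above one of them. Placing that point and its preimage at $\infty$ makes $\beta$ a polynomial. Let $S$ be its set of finite branch points. After affine changes of coordinates we have the normalization of [Z]:
$$\beta\text{ is monic},\qquad\beta(0)=0,\qquad\{0,1\}\subset S\subset O.$$
Write $F_\lambda=\beta^{-1}(\lambda)$ and $n_\lambda=|F_\lambda|$, and let $e_x$ be the ramification index at $x$. The derivative $\beta'$ has $p-n_\lambda$ zeros in $F_\lambda$, so
$$\sum_{\lambda\in S}(p-n_\lambda)=p-1.\tag{1}$$
This sum has at least two terms, all positive. Hence every $n_\lambda$ is at least $2$.

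Given a disc $U=a+\pi O$, write
$$\beta(a+\pi X)=\beta(a)+\pi'f(X),\qquad f\in O[X],\quad\bar f\ne0.$$
Since $f(0)=0$, the polynomial $\beta_U=\bar f$ has degree $d_U\geq1$. Up to affine changes of coordinates, it depends only on $U$. Applying (G1) to $f-y$ for $y\in O$, and to $f'$, gives:

- **(a)** The image $\beta(U)$ is the disc $\beta(a)+\pi'O$. Each of its points has $d_U$ preimages in $U$, counted with multiplicity, and their reductions form the corresponding fiber of $\beta_U$.
- **(b)** If $\beta_U'\ne0$, its zeros are the reductions of the zeros of $\beta'$ in $U$, with multiplicities.

Applying (G2) to $f$ gives
$$\delta(\beta(U))=\sum_{\beta(x)=\beta(a)}e_x\min\bigl(\delta(U),v(x-a)\bigr).\tag{2}$$
As a function of $\delta(U)$, the right side is an increasing bijection of $\mathbf Q$. Therefore:

- **(c)** The map $U\mapsto\beta(U)$ is an order-preserving bijection from the discs containing $a$ to the discs containing $\beta(a)$.

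We say that $U$ lies *above* $\beta(U)$. By (c) and (a), the discs above a disc $V$ partition $\beta^{-1}(V)$, and their degrees $d_U$ add up to $p$. We can now state the last entry of the dictionary [ABBR, Theorem 5.13].

- **(M4)** The map $\beta$ extends to a finite morphism between two semi-stable models if and only if the discs of the first are exactly the discs above those of the second. On the component of $U$, the morphism is then $\beta_U$.

This expresses the fact that a normal model is determined by the valuations of its components, and that normalizing in a larger function field amounts to extending these valuations [Ru, Corollary 3.18 and §5.1.2].

## §3 The disc spanned by a ramified fiber

For $\lambda\in S$, let $U_\lambda$ be the smallest disc containing $F_\lambda$. By (2), its image is
$$V_\lambda=\Delta(\lambda,t_\lambda),\qquad t_\lambda=p\,\delta(U_\lambda).$$
Two discs which meet are nested, so the next lemma covers every disc meeting $F_\lambda$.

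**3.1 Lemma.** *Let $U$ be a disc meeting $F_\lambda$.*

1. *If $U\supsetneq U_\lambda$, then $d_U=p$ and $\beta_U$ is purely inseparable.*
2. *If $U=U_\lambda$, then $d_U=p$, and $\beta_U$ is separable, wildly ramified at $\infty$ and tame elsewhere.*
3. *If $U\subsetneq U_\lambda$, then $d_U<p$, and $\beta_U$ is separable and tame.*

*Proof.* By (a), $d_U=p$ exactly when $U\supset F_\lambda$, which gives the third case. A polynomial of degree $p$ over $k$ is inseparable if and only if it has the form $c(X-w)^p+c'$, that is, if and only if it has a finite point of ramification index $p$. It is then injective. By (a), the reduction of $F_\lambda$ is a fiber of $\beta_U$. This fiber has one point in the first case and at least two in the second. ∎

**3.2 Proposition.** *The number $t_\lambda$ is positive, and it is the unique solution of*
$$\sum_{\mu\in S\setminus\{\lambda\}}(p-n_\mu)\max\bigl(0,\,t-v(\lambda-\mu)\bigr)=p.\tag{3}$$

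*Proof.* Write $U_\lambda=a+\pi O$ with $a\in F_\lambda$, and put $f(X)=\pi^{-p}(\beta(a+\pi X)-\lambda)$. This polynomial is monic and has all its roots in $O$, so
$$\min\bigl(0,v(f(c))\bigr)=p\min(0,v(c))\qquad\text{for all }c\in\overline K.$$
By Lemma 3.1, its derivative $f'=p\prod_j(X-c_j)$ has non-zero reduction. Thus $1+\sum_j\min(0,v(c_j))=0$ by (G2). Multiplying by $p$, we get
$$p+\sum_j\min\bigl(0,v(f(c_j))\bigr)=0.$$
For each $\mu\in S$, exactly $p-n_\mu$ of the values $f(c_j)$ are equal to $\pi^{-p}(\mu-\lambda)$, which has valuation $v(\lambda-\mu)-t_\lambda$. Hence $t_\lambda$ satisfies (3). Finally, the left side of (3) vanishes for $t\le0$ and is strictly increasing where it is positive. ∎

For $\lambda=0$, the disc $U_0$ contains $0$ and has positive depth. So $\beta$ has integral coefficients and reduces to $X^p$. In particular $\beta^{-1}(O)=O$, and $\beta$ extends to a finite morphism $\mathbf P^1_R\to\mathbf P^1_R$. This is the *fundamental model* of [Z].

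## §4 Construction of the minimal model

Partition $S$ into *classes* by the relation $v(\lambda-\mu)>0$. Let $\Sigma$ be a non-empty union of classes, for instance $S$ itself, and put $Z=\beta^{-1}(\Sigma)$.

**4.1 Proposition.** *A disc $U\subsetneq O$ splits $Z$ if and only if $\beta(U)$ splits $\Sigma$ or $U=U_\lambda$ for some $\lambda\in\Sigma$.*

*Proof.* The condition is sufficient, by (a) and the definition of $U_\lambda$.

Conversely, suppose that $U$ splits $Z$ and that $V=\beta(U)$ does not split $\Sigma$. Choose $\lambda\in V\cap\Sigma$. Since $V\subsetneq O$, we have $V\cap S\subset\Sigma$, so all of $V\cap S$ reduces to one point. The fiber of $\beta_U$ above this point contains the reduction of $Z\cap U$, and hence has $n\ge2$ elements. Thus $\beta_U$ is not purely inseparable, and by Lemma 3.1 it is separable and tame at all finite points. By (b), every zero of $\beta_U'$ lies in this fiber. Therefore
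$$\deg\beta_U'=d_U-n<d_U-1.$$
This forces $p\mid d_U$, and Lemma 3.1 gives $U=U_\lambda$. ∎

A semi-stable model of $\beta$ *separating the fibers above $\Sigma$* is a finite morphism $\mathcal X\to\mathcal Y$ of semi-stable models which extends $\beta$ and sends smooth points to smooth points, such that $\mathcal X$ separates $Z$ and $\mathcal Y$ separates $\Sigma$. The *minimal model for $\Sigma$* is the least such model dominating the fundamental model.

**4.2 Theorem.** *Let $\mathcal V$ consist of $O$, the discs splitting $\Sigma$, and the discs $\Delta(\lambda,t_\lambda)$ for $\lambda\in\Sigma$, where $t_\lambda$ is given by (3). Let $\mathcal U$ be the set of discs above members of $\mathcal V$. Then the minimal model for $\Sigma$ is*
$$\mathcal X=M(\mathcal U)\longrightarrow\mathcal Y=M(\mathcal V).$$
*For $\Sigma=S$, it is also minimal among all semi-stable models separating the fibers above $S\cup\{\infty\}$.*

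*Given $V\in\mathcal V$ and $\lambda\in V\cap\Sigma$, the components above the component of $V$ are as follows.*

1. *If $\delta(V)<t_\lambda$, there is one, and it is purely inseparable of degree $p$.*
2. *If $\delta(V)=t_\lambda$, there is one, and it is generically étale of degree $p$. It is wildly ramified above $\infty$, tamely ramified above the reductions of $S\cap V$, and unramified elsewhere.*
3. *If $\delta(V)>t_\lambda$, there are at least two. Each is generically étale, tame, and unramified outside $\infty$ and the reductions of $S\cap V$.*

*For $U\in\mathcal U\setminus\{O\}$, the node of $U$ maps to the node of $\beta(U)$, whose thickness is $d_U$ times its own.*

*Proof.* The only disc above $O$ is $O$, and the only disc above $V_\lambda$ is $U_\lambda$. By Proposition 4.1, $\mathcal U$ therefore consists of $O$ and the discs splitting $Z$. By (M2) and (M4), we obtain a finite morphism $\mathcal X\to\mathcal Y$ of semi-stable models separating $Z\cup\{\infty\}$ and $\Sigma\cup\{\infty\}$.

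By (c) we have $\beta(U^+)=\beta(U)^+$, so the node of $U$ maps to that of $\beta(U)$. Conversely, let $w$ be a finite point on the component of $U$ which maps to a node, namely the reduction of some $V'\subsetneq\beta(U)$ in $\mathcal V$. By (a), $w$ is the reduction of some $a\in U$ with $\beta(a)\in V'$. The disc above $V'$ containing $a$ belongs to $\mathcal U$ and is smaller than $U$, so $w$ is a node. Hence smooth points map to smooth points.

In any competing model, the discs of the source include $\mathcal U$ by (M1) and (M3). (For $\Sigma=S$, note that $O$ itself splits $Z$.) The discs of the target then include $\mathcal V$ by (M4). This proves minimality.

The three cases follow from Lemma 3.1, (b) and (c), since the degrees above $V$ add up to $p$.

For the thickness, take $a\in U\cap Z$. If $x\notin U$ lies in the same fiber as $a$, then the smallest disc containing $a$ and $x$ belongs to $\mathcal U$, so $v(x-a)\le\delta(U^+)$. Subtracting the formulas (2) for $U$ and $U^+$ therefore gives
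$$\delta(\beta(U))-\delta(\beta(U^+))=d_U\bigl(\delta(U)-\delta(U^+)\bigr).\qquad∎$$

From now on, $C\to D$ denotes the map between the components of $O$. It is always purely inseparable, and $\infty$ specializes on $D$. We say that a map of components has *type $m$* if it is generically étale of degree $p$ with exactly $m$ branch points, wildly ramified above the node leading towards $D$ and tamely ramified above the others.

## §5 The model above an ordinary branch point

A point $\lambda\in S$ is *ordinary* if it is alone in its class.

**5.1 Theorem** ([Z, Theorem 6.1]). *Let $\lambda$ be ordinary. The minimal model for $\{\lambda\}$ has special fibers $C\cup C'$ and $D\cup D'$. Each consists of two lines meeting at one node, of thickness $1/(n_\lambda-1)$ and $p/(n_\lambda-1)$ respectively. The point $\lambda$ specializes on $D'$, the map $C\to D$ is purely inseparable, and $C'\to D'$ has type $2$.*

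*Proof.* By (1), equation (3) reads $(n_\lambda-1)t=p$. Apply Theorem 4.2 with $\mathcal V=\{O,V_\lambda\}$. ∎

**5.2 Corollary** ([Z, Corollary 6.3]). *Suppose that the branch locus has good reduction, that is, every $\lambda\in S$ is ordinary. The minimal model separating the ramified fibers is obtained by attaching to $C\to D$, for each $\lambda\in S$, one cover $C'\to D'$ as in Theorem 5.1.*

*Proof.* For $\Sigma=S$, the set $\mathcal V$ consists of $O$ and the discs $V_\lambda$, which have distinct reductions in $O$. ∎

## §6 The model above a simple tail

A *simple tail* corresponds to a class $\{\lambda_1,\lambda_2\}$ with two elements. Put
$$\epsilon=v(\lambda_1-\lambda_2),\qquad n_i=n_{\lambda_i},\qquad N=n_1+n_2-p-1.$$
By (1), $N$ is the sum of the $p-n_\mu$ over the other points $\mu\in S$. It is positive because $0$ and $1$ lie in different classes.

**6.1 Theorem** ([Z, Theorems 7.1, 7.3 and 7.5]). *The minimal model for $\{\lambda_1,\lambda_2\}$ is as follows. All components are projective lines, and all nodes are listed.*

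**Far points: $\epsilon<p/N$.**

- *The components are $C,C',C_1,C_2$, above $D,D',D_1,D_2$ respectively, and $\lambda_i$ specializes on $D_i$.*
- *The nodes $D\cap D'$ and $D'\cap D_i$ have thicknesses $\epsilon$ and $(p-N\epsilon)/(n_i-1)$. The nodes $C\cap C'$ and $C'\cap C_i$ have these thicknesses divided by $p$.*
- *The maps $C\to D$ and $C'\to D'$ are purely inseparable, and each $C_i\to D_i$ has type $2$.*

**Critical distance: $\epsilon=p/N$.**

- *The components are $C,C'$, above $D,D'$, and both $\lambda_i$ specialize on $D'$.*
- *The nodes $D\cap D'$ and $C\cap C'$ have thicknesses $\epsilon$ and $\epsilon/p$.*
- *The map $C\to D$ is purely inseparable, and $C'\to D'$ has type $3$.*

**Near points: $\epsilon>p/N$.**

- *The components are $C,C'$, above $D,D'$, and $C_1,\dots,C_s$ with $s\ge2$, above a third line $D_1$. Both $\lambda_1$ and $\lambda_2$ specialize on $D_1$. Let $d_i$ be the degree of $C_i\to D_1$.*
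- *The nodes $D\cap D'$ and $D'\cap D_1$ have thicknesses $p/N$ and $\epsilon_1=\epsilon-p/N$. The nodes $C\cap C'$ and $C'\cap C_i$ have thicknesses $1/N$ and $\epsilon_1/d_i$.*
- *The map $C\to D$ is purely inseparable, and $C'\to D'$ has type $2$, with tame branch point $D'\cap D_1$. Each $C_i\to D_1$ is generically étale, tame, and unramified outside the node and the specializations of $\lambda_1,\lambda_2$.*
- *There are partitions $F_{\lambda_j}=S_{1,j}\sqcup\dots\sqcup S_{s,j}$, for $j=1,2$, such that the points of $S_{i,1}\cup S_{i,2}$ specialize to distinct points of $C_i$, and*
$$\sum_{x\in S_{i,1}}e_x=\sum_{x\in S_{i,2}}e_x=d_i,\qquad|S_{i,1}|+|S_{i,2}|=d_i+1.$$

*Proof.* The only disc splitting $\{\lambda_1,\lambda_2\}$ is $W=\Delta(\lambda_1,\epsilon)$, so $\mathcal V=\{O,W,V_{\lambda_1},V_{\lambda_2}\}$. Equation (3) for $\lambda_i$ reads
$$Nt+(p-n_{3-i})\max(0,t-\epsilon)=p.$$
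Since $N+p-n_{3-i}=n_i-1$, its solution is
$$t_{\lambda_i}=\epsilon+\frac{p-N\epsilon}{n_i-1}\quad\text{if }N\epsilon<p,\qquad\qquad t_{\lambda_i}=\frac pN\quad\text{if }N\epsilon\ge p.$$
Thus $V_{\lambda_1}$ and $V_{\lambda_2}$ are disjoint subdiscs of $W$ in the first case. They both equal $W$ in the second, and they coincide and strictly contain $W$ in the third. Theorem 4.2 now gives every assertion except the one about partitions.

For that assertion, let $W_1,\dots,W_s$ be the discs above $W$, and put $S_{i,j}=W_i\cap F_{\lambda_j}$. The specializations are given by (M2), and the sums equal $d_i$ by (a). Since $d_i<p$, the derivative of $\beta_{W_i}$ has degree $d_i-1$. Counting its zeros by (b) gives
$$d_i-1=(d_i-|S_{i,1}|)+(d_i-|S_{i,2}|).\qquad∎$$

In item (7) of [Z, Theorem 7.5], the component met by $C_i$ is misprinted as $C$. It is $C'$, as in the construction given there.

**6.2 Corollary** ([Z, Corollaries 6.2, 7.2 and 7.4]). *The line pointed by $F_\lambda\cup\{\infty\}$ has good reduction if $\lambda$ is ordinary or belongs to a simple tail with $\epsilon<p/N$. If $\epsilon=p/N$, the same holds for $F_{\lambda_1}\cup F_{\lambda_2}\cup\{\infty\}$.*

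*Proof.* In each case the finite marked points specialize to distinct finite points of one component. The coordinate of its disc gives the required smooth model. ∎

The branch locus has *simple reduction* in the sense of [Z] when every class has at most two elements. The set $\mathcal V$ for $S$ is the union of the sets $\mathcal V$ for its classes, and these have only $O$ in common. So the special fiber of the minimal model separating all ramified fibers is obtained by joining those of Theorems 5.1 and 6.1 along $C\to D$. This completes the proof of Zapponi's classification.

## §7 An example

We close with a branch locus whose reduction is not simple. Let $p=5$ and $S=\{0,1,\lambda,\mu\}$, with $v(\lambda)=1$ and $v(\mu)=4$. By (1), each of the four fibers has four points. Equation (3) gives
$$t_1=\tfrac53,\qquad t_\lambda=\tfrac73,\qquad t_0=t_\mu=3.$$
Besides $D$, the special fiber of $\mathcal Y$ therefore has five components.

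| Disc | Attached to | Thickness | Cover above it |
|---|---|---|---|
| $\Delta(1,5/3)$ | $O$ | $5/3$ | type 2 |
| $\Delta(0,1)$ | $O$ | $1$ | purely inseparable |
| $\Delta(\lambda,7/3)$ | $\Delta(0,1)$ | $4/3$ | type 2 |
| $\Delta(0,3)$ | $\Delta(0,1)$ | $2$ | type 2 |
| $\Delta(0,4)$ | $\Delta(0,3)$ | $1$ | several tame components |

The degrees $d_i$ above the last disc satisfy $\sum d_i=5$ and, by (b), $\sum(d_i-1)=2$. Hence there are three components above it, of degrees $(3,1,1)$ or $(2,2,1)$.
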